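\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=2.9cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Tail}{Tail}
\numberwithin{equation}{section}

\title[A sharp concavity principle for fractional $p$-Laplace equations]{A sharp concavity principle for \\ fractional $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

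\begin{abstract}
We prove a concavity principle for nonlinear equations driven by the fractional $p$-Laplacian in a bounded convex domain, and we determine exactly the exponents for which it holds. In the model case $(-\Delta_p)^s u=u^q$, with $1<p\le 2/(1-s)$ and $0\le q<p-1$, the function $u^{(p-1-q)/(sp)}$ is concave in every convex domain if and only if $q\le (p-1)/(1+sp)$. The choice $q=0$ gives the nonlocal version of Sakaguchi's theorem on the $p$-torsion function. Earlier results in general convex domains concern the linear Poisson equation.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
A positive solution of an elliptic Dirichlet problem in a convex domain often becomes concave after an increasing change of the dependent variable. The first examples were the square root of the torsion function, found by Makar-Limanov \cite{ML}, and the logarithm of the first eigenfunction, found by Brascamp and Lieb \cite{BL}. Korevaar \cite{Kor} and Kennington \cite{Ken} turned these examples into general principles, and Sakaguchi \cite{Sak} extended them to the $p$-Laplacian. Borrelli, Mosconi and Squassina \cite{BMS} then treated a large class of reactions. In particular, a positive solution of $-\Delta_pu=u^q$ with $0\le q<p-1$ and zero boundary values is such that $u^{(p-1-q)/p}$ is concave.

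For nonlocal operators the theory is much more recent. Answering a question of Ba\~nuelos, Kulczycki \cite{Kul} showed that the torsion function of $(-\Delta)^{1/2}$ is concave in convex planar domains, and Li and Shi \cite{LS} obtained the same result in every dimension. Liu, Shi and Zhang \cite{LSZ} proved that, for every $s\in(0,1)$, the solution of $(-\Delta)^su=1$ has $u^{1/(2s)}$ concave, and they also treated power concave data $f(x)$. On the other hand, the first eigenfunction of $(-\Delta)^s$ need not be log-concave, as De Nitti, Fern\'andez-Real, Grube and Prasad \cite{DFGP} discovered. Thus only a part of the local theory survives. Our aim is to identify that part when both the operator and the reaction are nonlinear.

\subsection{Main results}
Let $N\ge2$, $s\in(0,1)$, $p>1$ and
\[
(-\Delta_p)^su(x)=\lim_{r\to0^+}\int_{|x-y|>r}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy .
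\]
In a bounded convex domain $\Omega\subset\R^N$ we consider
\be\label{P}
\begin{cases}
(-\Delta_p)^su=f(x,u)&\text{in $\Omega$,}\\
u>0&\text{in $\Omega$,}\\
u=0&\text{in $\R^N\setminus\Omega$.}
\end{cases}
\ee
By a solution we mean a function $u\in C(\R^N)\cap W^{s,p}_{\rm loc}(\Omega)$ which satisfies the equation weakly. Variational solutions with bounded right-hand side belong to this class, see Section \ref{secweak}. No smoothness of $\partial\Omega$ is assumed.

When $f=u^q$, the power of $u$ which scales like a length is $u^{1/\gamma}$, where
\be\label{gamma}
\gamma=\frac{sp}{p-1-q},\qquad 0\le q<p-1 .
\ee
Our first statement concerns this model case.

\begin{theorem}\label{Pth}
Let $u$ solve \eqref{P} with $f=u^q$, and let $q,\gamma$ be as in \eqref{gamma}.
\begin{enumerate}
\item If $p\le 2/(1-s)$ and $q\le (p-1)/(1+sp)$, then $u^{1/\gamma}$ is strictly concave in $\Omega$. No higher power of $u$ is concave for every bounded convex $\Omega$.
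\item If $q>(p-1)/(1+sp)$, then $u^{1/\gamma}$ is not concave when $\Omega$ is a sufficiently thin circular cone.
\item If $q=0$ and $p$ is large enough, depending only on $s$, then $u^{1/\gamma}$ is not concave for some rectangular box $\Omega$.
\end{enumerate}
\end{theorem}

The concavity assertion is a case of a general principle. Given $q$ and $\gamma$ as in \eqref{gamma}, we call $f:\Omega\times(0,\infty)\to\R$ \emph{$q$-admissible} if the function
\be\label{defb}
b(x,t):=t^{1-\gamma q}\,f(x,t^\gamma)
\ee
is concave on $\Omega\times(0,\infty)$ and $\lim_{t\to0^+}b(x,t)\ge0$ for all $x\in\Omega$. The main result of the paper is the following.

\begin{theorem}\label{Mth}
Let $N\ge2$, $s\in(0,1)$, $p>1$, and let $q,\gamma$ be as in \eqref{gamma}. The following are equivalent.
\begin{enumerate}
\item For every bounded convex domain $\Omega\subset\R^N$, every $q$-admissible $f$ and every solution $u$ of \eqref{P}, the function $u^{1/\gamma}$ is concave in $\Omega$.
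\item The exponents satisfy
\be\label{range}
p\le\frac{2}{1-s}\qquad\text{and}\qquad q\le\frac{p-1}{1+sp}.
\ee
\end{enumerate}
If \eqref{range} holds, the concavity in {\em (1)} is strict. In particular $u$ has strictly convex positive super-level sets and exactly one maximum point.
\end{theorem}

Some comments are in order.

\begin{remark}(The two thresholds)

Neither restriction in \eqref{range} has a local counterpart. The first holds for all $s$ when $p\le2$, and for any fixed $p$ when $s$ is close to $1$. The same number $2/(1-s)$ appears in the $C^{1,\alpha}$ theory of \cite{GJS}. The second restriction persists as $s\to1$: it tends to $q\le(p-1)/(p+1)$, whereas the local result holds for all $q<p-1$. The reason is that, near the tip of a thin cone, the distant bulk of the solution acts as a small constant source, which competes with $u^q$.
\end{remark}

\begin{remark}\label{remass}(Assumptions)

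The reaction may change sign, and it may be unbounded as $u\to0^+$. The implication $(2)\Rightarrow(1)$ also holds for $N=1$, and for every even measurable kernel which is homogeneous of degree $-N-sp$ and comparable with $|z|^{-N-sp}$, with the same proof. If $f\ge0$ it holds for $q<0$ too, see the end of Section \ref{secconc}.
\end{remark}

\begin{remark}(Comparison with previous results)

For $p=2$ and $f$ independent of $u$, the concavity results of Examples \ref{extorsion} and \ref{exweight} below, with their optimal exponents, are due to Liu, Shi and Zhang \cite{LSZ}. They also obtain a negative definite Hessian, a question we do not address. As far as we know, no exact concavity result in general convex domains was available for any $p\ne2$, nor for reactions depending on $u$, even when $p=2$. For eigenfunctions of the fractional $p$-Laplacian, Gallo and Squassina \cite{GS} proved concavity up to an error as $s\to1$.

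Theorem \ref{Mth} covers all exponents. For the single reaction $u^q$, Theorem \ref{Pth} gives a complete answer when $p\le2/(1-s)$, but only a partial one for larger $p$. We do not decide whether the level sets remain convex outside the range \eqref{range}.
\end{remark}

\subsection{Outline of the proof}
Following the scheme of Alvarez, Lasry and Lions \cite{ALL}, we show that the concave envelope of $h=u^{1/\gamma}$ is a subsolution, and we conclude by comparison. We work directly with the singular integral and use no extension problem.

Let $h$ be concave on its support. Dilate its graph around $(x,0)$ so that the height at $x$ becomes $1$, and call $H$ the resulting profile. Up to a term depending only on the slope, the operator at $x$ is then the weighted volume of the region between the graph of $H$ and its tangent plane. The weight is
\[
\Phi'(y)\,|z|^{-N-sp},\qquad \Phi(y)=|y^\gamma-1|^{p-2}(y^\gamma-1).
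\]
We need this volume to be convex under Minkowski addition of subgraphs. We slice the region by half-lines in two ways: horizontally below the height $1$, and by rays issuing from the contact point $(0,1)$ above it. On each half-line, the length of the slice of the subgraph is superadditive. It is therefore enough that the weight, multiplied by the Jacobian, be non-increasing along the half-line. Below the height $1$ this is always true. Above it, it means that
\be\label{mono}
y\mapsto \frac{\Phi'(y)}{(y-1)^{sp}}\quad\text{is non-increasing on $(1,\infty)$,}
\ee
and \eqref{mono} turns out to be equivalent to \eqref{range}. Conversely, a stiff admissible reaction forces $h$ to approximate $\min\{x_1,1\}$, and concavity then gives back \eqref{mono}.

A second difficulty is that solutions are only weak, and the operator is degenerate or singular. Instead of regularising the equation, we prove that the finiteness of the weighted volume already provides enough regularity to evaluate the equation at a point.

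\subsection{Structure of the paper and notations}
Section \ref{sec2} lists some reactions covered by Theorem \ref{Mth}. Section \ref{sec3} contains the pointwise form of the equation, the geometric inequality just described and a comparison lemma. We prove Theorem \ref{Mth} in Section \ref{sec4} and Theorem \ref{Pth} in Section \ref{sec5}.
\medskip

{\em Notations:} We set
\[
\alpha=sp,\qquad \nu=\gamma q,\qquad J(t)=|t|^{p-2}t,\qquad d\mu(z)=|z|^{-N-\alpha}dz,\qquad L=(-\Delta_p)^s .
\]
Thus $\gamma(p-1)=\alpha+\nu$, and \eqref{range} reads $p-2\le\alpha$, $\nu\le1$. The set $\Omega$ is always open, bounded and convex, and $d(x)={\rm dist}(x,\partial\Omega)$. The space $W^{s,p}_0(\Omega)$ consists of the functions in $W^{s,p}(\R^N)$ vanishing outside $\Omega$. The letters $c,C$ denote positive constants which may vary from line to line.

\section{Examples and applications}\label{sec2}
In this section $p\le2/(1-s)$ and $u$ is any solution of \eqref{P}.

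\begin{ex}\label{extorsion}
For $f=1$ take $q=0$, so that $b=t$. Hence the fractional $p$-torsion function has $u^{(p-1)/(sp)}$ strictly concave. Setting formally $s=1$ gives the exponent of \cite{Sak}. The same conclusion holds for
\[
(-\Delta_p)^su+u^r=1,\qquad r>0,
\]
where $b=t-t^{1+\gamma r}$. Compare \cite[Example 2.2]{BMS}.
\end{ex}

\begin{ex}\label{exweight}
Let $f=a(x)>0$, with $a^\beta$ concave for some $\beta\ge1$. Choose $q$ so that $\gamma q=1/\beta$, that is, $\gamma=(sp+1/\beta)/(p-1)$. Then $b=(a^\beta)^{1/\beta}\,t^{1-1/\beta}$ is a geometric mean of positive concave functions. Therefore
\[
u^{\frac{\beta(p-1)}{1+\beta sp}}\quad\text{is strictly concave.}
\]
For $s=1$ and $p=2$ this is the exponent of \cite{Ken}.
\end{ex}

\begin{ex}
Let $0<q\le(p-1)/(1+sp)$. The $q$-admissible reactions form a convex cone which is closed under taking the minimum of two elements. It contains
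\[
u^r\quad(0\le r\le q),\qquad -u^r\quad(r\ge q),\qquad -u^q\log u,
\]
since the corresponding functions $b$ are $t^{1-\gamma(q-r)}$, $-t^{1+\gamma(r-q)}$ and $-\gamma\, t\log t$. So $u^{(p-1-q)/(sp)}$ is strictly concave for $f=1+u^q$, for $f=u^q-u^r$ with $r>q$, and for $f=-u^q\log u$.
\end{ex}

\begin{ex}
For the singular reaction $f=u^{-r}$, $r>0$, Remark \ref{remass} shows that $u^{(p-1+r)/(sp)}$ is strictly concave.
\end{ex}

\section{Preliminaries}\label{sec3}
In this section $N\ge1$, and \eqref{range} is assumed only where it is mentioned.

\subsection{Weak and pointwise solutions}\label{secweak}
Let
\[
\cE(u,\eta)=\frac12\iint J\big(u(x)-u(x+z)\big)\big(\eta(x)-\eta(x+z)\big)\,d\mu(z)\,dx .
\]
A function $u\in L^\infty(\R^N)\cap W^{s,p}_{\rm loc}(\Omega)$ solves $Lu=g$ \emph{weakly} if $\cE(u,\eta)=\int g\eta$ for all $\eta\in W^{s,p}(\R^N)$ with compact support in $\Omega$. The symbol $Lu(x)$ always denotes the principal value at the point $x$.

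For $a,b\ge0$ put $G(a,b)=(a+b)^{p-2}b$, with $G(0,0)=0$. This function is non-decreasing in $b$, and it changes by a bounded factor if $a$ or $b$ is multiplied by a fixed positive constant. In particular $G(a,b_1+b_2)\le C\,G(a,b_1)+C\,G(a,b_2)$. We will use the standard inequalities
\be\label{J}
c\,G(|a|,|b|)\le|J(a+b)-J(a)|\le C\,G(|a|,|b|),\qquad a,b\in\R,
\ee
together with
\be\label{sphere}
\int_{S^{N-1}}G(|\xi\cdot\sigma|,b)\,d\sigma\le C\,G(|\xi|,b),\qquad\xi\in\R^N .
\ee
The latter holds because $G(\lambda a,b)\le\max\{1,\lambda^{p-2}\}G(a,b)$ for $\lambda\in(0,1]$, and $p-2>-1$.

Fix $k\ge2$ with $k(p-1)>\alpha$. The next lemma is a variant of the estimates in \cite{KKL}, from which we take the use of $|x|^k$ as a test function.

\begin{lemma}\label{lemtest}
Let $\phi(x)=\xi\cdot x-M|x|^k$ with $M>0$, and suppose that either $\xi=0$ or $2kM\le|\xi|$. Then
\[
\Big|\int_{\eps<|z|<1}J\big(\phi(x)-\phi(x+z)\big)\,d\mu(z)\Big|\le C\,G(|\xi|,M)\qquad\text{for all $x\in B_1$, $\eps\in(0,1)$.}
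\]
\end{lemma}

\begin{proof}
Suppose that $\zeta=\nabla\phi(x)\ne0$ and $|D^2\phi|\le A$ in $B_r(x)$, where $Ar\le C|\zeta|$. Adding the odd function $J(\zeta\cdot z)$ to the integrand and using \eqref{J}, \eqref{sphere}, we find
\be\label{near}
\Big|\int_{\eps<|z|<r}J\big(\phi(x)-\phi(x+z)\big)\,d\mu\Big|\le C\int_0^r\frac{G(|\zeta|t,At^2)}{t^{1+\alpha}}\,dt\le C|\zeta|^{p-2}A\,r^{p-\alpha}.
\ee
If $2kM\le|\xi|$, then $|\zeta|$ is comparable with $|\xi|$, and we take $r=1$, $A=CM$. If $\xi=0$ we may assume $M=1$. With $r=|x|/2$ the right-hand side of \eqref{near} is $C|x|^{k(p-1)-\alpha}\le C$. For $|z|\ge|x|/2$ the integrand is bounded by $C|z|^{k(p-1)}$, which is $\mu$-integrable on $B_1$.
\end{proof}

We say that $u$ has a \emph{lower contact} at $x$ if there are $\xi\in\R^N$, $r_0>0$ and a non-decreasing $\omega:[0,r_0]\to[0,\infty)$ such that
\be\label{dini}
u(x+z)\ge u(x)+\xi\cdot z-\omega(|z|)\quad\text{for $|z|\le r_0$},\qquad\int_0^{r_0}\frac{G(|\xi|r,\omega(r))}{r^{1+\alpha}}\,dr<\infty .
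\ee
It has an \emph{upper contact} if $-u$ has a lower one. Constants and $C^2$ functions with $\nabla u(x)\ne0$ have both. If $v$ touches $u$ from below at $x$ and has a lower contact there, then so does $u$. The following statement is in the spirit of the pointwise evaluation lemma of Caffarelli and Silvestre \cite{CS}.

\begin{proposition}\label{pointwise}
Let $u\in L^\infty(\R^N)\cap C(\Omega)\cap W^{s,p}_{\rm loc}(\Omega)$ solve $Lu=g$ weakly, with $g\in C(\Omega)$. If $u$ has a lower contact at $x\in\Omega$, then $Lu(x)$ exists, is finite, and $Lu(x)\ge g(x)$. If $u$ has an upper contact, the same holds with $Lu(x)\le g(x)$.
\end{proposition}

\begin{proof}
It suffices to treat a lower contact, with $x=0$ and $\overline B_{r_0}\subset\Omega$. Adding $r^k$ to $\omega$, we may suppose $\omega(r)>0$ for $r>0$. Write $\omega_\rho=\omega(2\rho)$. By \eqref{dini} there is a sequence $\rho\to0$ along which
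\[
\delta_\rho:=\rho^{-\alpha}G(|\xi|\rho,\omega_\rho)\to0 .
\]
For these $\rho$ define
\[
\phi(y)=\begin{cases}
u(0)+\xi\cdot y-2\omega_\rho|y/\rho|^k&\text{if $4k\omega_\rho\le|\xi|\rho$,}\\
u(0)-2(\omega_\rho+|\xi|\rho)|y/\rho|^k&\text{otherwise.}
\end{cases}
\]
In both cases $u-\phi$ vanishes at $0$ and is at least $\omega_\rho$ on $B_{2\rho}\setminus B_\rho$. Hence
\[
\eta=\big(\omega_\rho/2-(u-\phi)\big)_+\,\chi_{B_{2\rho}}
\]
is a non-zero test function with compact support in $B_\rho$. Moreover $E(y):=u(y)-u(0)-\xi\cdot y$ satisfies $E\le C\omega_\rho$ on $\{\eta>0\}$.

Split $\cE(u,\eta)$ into the contributions of $|z|<\rho$ and $|z|\ge\rho$. The first involves only points of $B_{2\rho}$, where $\eta$ is a non-increasing function of $u-\phi$. Since $J$ is increasing, this contribution does not decrease if $u$ is replaced by $\phi$. By Lemma \ref{lemtest} and scaling, it is therefore at most $C\delta_\rho\int\eta$. The second contribution equals
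\[
\int\eta(y)\int_{|z|\ge\rho}J\big(u(y)-u(y+z)\big)\,d\mu(z)\,dy .
\]
As $\cE(u,\eta)=\int g\eta$, there is $y_\rho\in\{\eta>0\}$ such that
\be\label{approx}
g(y_\rho)\le C\delta_\rho+\int_{|z|\ge\rho}J\big(u(y_\rho)-u(y_\rho+z)\big)\,d\mu(z).
\ee
As $\rho\to0$, the integral over $|z|\ge r_0/2$ converges to the corresponding one at $0$. For $\rho\le|z|<r_0/2$ we have $E(y_\rho)-E(y_\rho+z)\le C\omega(2|z|)$, whence
\[
J\big(u(y_\rho)-u(y_\rho+z)\big)+J(\xi\cdot z)\le C\,G\big(|\xi\cdot z|,\omega(2|z|)\big).
\]
The right-hand side is $\mu$-integrable on $B_{r_0/2}$ by \eqref{sphere} and \eqref{dini}, and $J(\xi\cdot z)$ is odd. Fatou's lemma in \eqref{approx} gives
\[
g(0)\le\int_{|z|<r_0/2}\big[J(u(0)-u(z))+J(\xi\cdot z)\big]\,d\mu+\int_{|z|\ge r_0/2}J(u(0)-u(z))\,d\mu .
\]
The first integrand has integrable positive part, so this inequality shows that it is integrable. The right-hand side is then equal to $Lu(0)$.
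\end{proof}

We will also need to know that solutions exist. By \cite{IMS}, the weak comparison principle holds for $L$, and a solution $u\in W^{s,p}_0(\Omega)$ of $Lu=g\in L^\infty(\Omega)$, $N\ge2$, is bounded and continuous in $\Omega$; in a $C^{1,1}$ domain it is continuous in $\R^N$. The last property extends to convex domains. Indeed, each point of $\partial\Omega$ lies on the boundary of a bounded $C^{1,1}$ domain containing $\Omega$, whose torsion function $w$ satisfies
\be\label{barrier}
|u|\le\|g\|_\infty^{1/(p-1)}\,w .
\ee
Suppose in addition that $u\ge0$, $u\not\equiv0$, and that $g$ is continuous and non-negative on $\{u=0\}$. Then $u>0$ in $\Omega$, because at an interior zero Proposition \ref{pointwise} would give $0\le g\le Lu<0$. In particular \eqref{P} has a solution for $f=u^q$. One minimises the energy associated with the reaction $\min\{|u|,M\}^q$, and \eqref{barrier} gives $u\le M$ when $M$ is large.

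\subsection{The deficit of a profile}
Extend $\Phi$ to $\R$ by $\Phi(y)=J(y_+^\gamma-1)$. It is non-decreasing and locally absolutely continuous, and \eqref{J} gives
\be\label{Phisym}
|\Phi(1+\tau)+\Phi(1-\tau)|\le C|\tau|^p\qquad\text{for $|\tau|\le1$.}
\ee
In terms of $h=u^{1/\gamma}$, the equation in \eqref{P} formally reads $\cN[h]=b(x,h)$, where
\[
\cN[h](x):=h(x)^{1-\nu}\,L(h^\gamma)(x).
\]
Let $h\ge0$ be bounded and measurable with compact support. Suppose that $t=h(x)>0$ and $h(x+z)\le(t+\xi\cdot z)_+$ for all $z$. The \emph{profile} of $h$ at $x$ is
\[
H(z)=h(x+tz)/t ,
\]
so that $H(0)=1$ and $H(z)\le(1+\xi\cdot z)_+$. We call $\xi$ its \emph{slope}. If $H$ is supported in $B_R$, its \emph{deficit} is
\[
D_R(H)=\int_{B_R}\big[\Phi(1+\xi\cdot z)-\Phi(H(z))\big]\,d\mu(z)\in[0,\infty].
\]
Since $\gamma(p-1)-\alpha=\nu$, a change of variables yields
\be\label{ND}
\cN[h](x)=t\,\big(D_R(H)+\kappa(\xi,R)\big),\qquad \kappa(\xi,R)=\mu(\R^N\setminus B_R)-{\rm p.v.}\!\int_{B_R}\Phi(1+\xi\cdot z)\,d\mu ,
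\ee
and $\kappa(\xi,R)$ is finite by \eqref{Phisym}. We call the profile \emph{concave} if it is positive near $0$ and its subgraph
\[
K_H=\{(z,y):0<y\le H(z)\}
\]
is convex.

\begin{lemma}\label{lemdini}
Let $H$ be a concave profile with $D_R(H)<\infty$, and let $S$ be of class $C^2$ near $1$, with $S'(1)>0$. Then $S\circ H$ has a lower contact at $0$.
\end{lemma}

\begin{proof}
Choose $r_0$ so that $H$ and $1+\xi\cdot z$ are close to $1$ on $B_{4r_0}$. There the function $e(z)=1+\xi\cdot z-H(z)$ is convex and non-negative, and by \eqref{J}
\[
\Phi(1+\xi\cdot z)-\Phi(H(z))\ge c\,G\big(|\xi\cdot z|,e(z)\big).
\]
For $r\le r_0$ let $\omega(r)=\max_{\overline B_r}e$. By convexity, $e\ge\omega(r)$ on the part of $B_{4r_0}$ lying in some half-space whose boundary passes through a maximum point. That half-space contains a ball of radius $r$ included in $B_{4r}\setminus B_{2r}$. On at least one half of this ball we have $c|\xi|r\le|\xi\cdot z|\le4|\xi|r$. Therefore
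\[
\int_{B_{4r}\setminus B_{2r}}\big[\Phi(1+\xi\cdot z)-\Phi(H(z))\big]\,d\mu\ge c\,r^{-\alpha}G\big(|\xi|r,\omega(r)\big).
\]
Integrating with respect to $dr/r$, we see that $\omega$ satisfies the integral condition in \eqref{dini}. It remains to observe that
\[
S(H(z))\ge S(1)+S'(1)\,\xi\cdot z-C\big(\omega(|z|)+|\xi|^2|z|^2\big)
\]
and that $G(|\xi|r,|\xi|^2r^2)\le Cr^p$.
\end{proof}

\begin{corollary}\label{corpoint}
Let $u$ be positive in $\Omega$ and zero outside, with $u^{1/\gamma}$ concave in $\Omega$. If $Lu=g$ weakly and $g\in C(\Omega)$, then $Lu(x)=g(x)$ for every $x\in\Omega$.
\end{corollary}

\begin{proof}
If $\ell$ is an affine function supporting $u^{1/\gamma}$ at $x$, then $\ell^\gamma$ touches $u$ from above, so $u$ has an upper contact. By Proposition \ref{pointwise}, $Lu(x)\le g(x)$, and by \eqref{ND} the deficit at $x$ is finite. Lemma \ref{lemdini} now provides a lower contact, which gives the opposite inequality.
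\end{proof}

\subsection{Convexity of the deficit}

\begin{lemma}\label{lemrange}
Condition \eqref{mono} holds if and only if $p-2\le\alpha$ and $\nu\le1$.
\end{lemma}

\begin{proof}
Condition \eqref{mono} means that $Q:=(y-1)\Phi''(y)/\Phi'(y)\le\alpha$ for all $y>1$. With $t=1/y\in(0,1)$ we compute
\[
Q=(p-2)A+(\gamma-1)(1-t),\qquad A=\gamma\,\frac{1-t}{1-t^\gamma}.
\]
The limits of $Q$ at $t=1$ and $t=0$ are $p-2$ and $\gamma(p-1)-1=\alpha+\nu-1$. This proves that the two inequalities are necessary.

Conversely, assume that they hold. If $\gamma\le1$, then $0<A\le1$ and $Q\le(p-2)_+\le\alpha$. If $\gamma>1$, then $\gamma(1-t)\le A\le\gamma$. This gives $Q\le\gamma(p-1)-1$ when $p\ge2$, and $Q\le(\gamma(p-1)-1)(1-t)$ when $p<2$. In both cases $Q\le\alpha$.
\end{proof}

The next proposition is the core of the argument.

\begin{proposition}\label{key}
Assume \eqref{mono}. Let $H,H_1,\dots,H_n$ be concave profiles with the same slope $\xi$, supported in $B_R$, and let $w_i>0$ satisfy $\sum_iw_i=1$. If $\sum_iw_iK_{H_i}\subseteq K_H$, then
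\be\label{keyineq}
D_R(H)\le\sum_iw_i\,D_R(H_i).
\ee
If the two sides are finite and equal, then the sets $\{H_i>0\}$ coincide up to null sets.
\end{proposition}

\begin{proof}
In polar coordinates, $D_R(H)$ is the integral over $\sigma\in S^{N-1}$ of
\[
\iint_{A_\sigma}\Phi'(y)\,r^{-1-\alpha}\,dy\,dr,\qquad A_\sigma=\{(r,y):0<r<R,\ H(r\sigma)<y\le1+r\,\xi\cdot\sigma\}.
\]
We fix $\sigma$ and prove the inequality separately for the parts of $A_\sigma$ below and above the line $y=1$. An index $i$ marks the quantities associated with $H_i$.

For $0<y<1$ let
\[
\zeta(y)=\sup\{r\ge0:H(r\sigma)\ge y\},\qquad\bar\zeta(y)=\sup\{r\in[0,R]:1+r\,\xi\cdot\sigma\ge y\}.
\]
Since $K_H$ is convex and contains $(0,y)$, the horizontal section of $A_\sigma$ is the interval with endpoints $0<\zeta(y)\le\bar\zeta(y)$. The lower part thus contributes
\be\label{lower}
\frac1\alpha\int_0^1\Phi'(y)\big(\zeta(y)^{-\alpha}-\bar\zeta(y)^{-\alpha}\big)\,dy ,
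\ee
where $\bar\zeta$ is the same for all the profiles. If $(r_i\sigma,y)\in K_{H_i}$ for all $i$, then $(\sum_iw_ir_i\sigma,y)\in K_H$. Hence $\zeta\ge\sum_iw_i\zeta_i$, and
\be\label{jensen}
\zeta^{-\alpha}\le\Big(\sum_iw_i\zeta_i\Big)^{-\alpha}\le\sum_iw_i\zeta_i^{-\alpha}.
\ee
This is the required inequality for \eqref{lower}.

The upper part is empty unless $\xi\cdot\sigma>0$. In that case write $y=1+mr$ with $0<m\le\xi\cdot\sigma$, so that $dy\,dr=r\,dm\,dr$, and let
\[
\rho(m)=\sup\{r\ge0:H(r\sigma)\ge1+mr\}\in[0,R].
\]
Since $K_H$ is convex and contains $(0,1)$, the ray of slope $m$ meets $A_\sigma$ for $r$ between $\rho(m)$ and $R$. The upper part thus contributes
\[
\int_0^{\xi\cdot\sigma}\Psi_m(\rho(m))\,dm,\qquad\Psi_m(\rho)=\int_\rho^R\Phi'(1+mr)\,r^{-\alpha}\,dr .
\]
The function $\Psi_m:[0,R]\to[0,\infty]$ is non-increasing, and it is convex by \eqref{mono}. If $(r_i\sigma,1+mr_i)\in K_{H_i}$ and $r=\sum_iw_ir_i$, then $(r\sigma,1+mr)\in K_H$. Hence $\rho\ge\sum_iw_i\rho_i$ and $\Psi_m(\rho)\le\sum_iw_i\Psi_m(\rho_i)$. This proves \eqref{keyineq}.

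In the equality case, \eqref{jensen} is an equality for a.e.\ $(\sigma,y)$, so $\zeta_i$ does not depend on $i$. For a.e.\ $y\in(0,1)$ the sets $\{H_i\ge y\}$ then coincide up to null sets, and we let $y\to0$.
\end{proof}

\subsection{A comparison lemma}
Put $\vartheta=1-q/(p-1)\in(0,1]$. We compare the powers $u^\vartheta$, a classical device for sublinear reactions of indefinite sign, see \cite{BPT}.

\begin{lemma}\label{lemcomp}
Let $u,v\in C(\R^N)$ be positive in $\Omega$ and zero outside. Suppose that $\delta=\max(v^\vartheta-u^\vartheta)$ is positive and attained at $x$, and that $Lu(x)$, $Lv(x)$ exist and are finite. Then
\[
\frac{Lv(x)}{v(x)^q}-\frac{Lu(x)}{u(x)^q}\ge c\,\delta\,v(x)^{p-1-q-\vartheta}\,d(x)^{-\alpha}>0,\qquad c=c(N,s,p).
\]
\end{lemma}

\begin{proof}
The function $T(\tau)=(\tau^\vartheta+\delta)^{1/\vartheta}$ is concave on $[0,\infty)$. We have $v\le T(u)$ in $\R^N$, with equality at $x$, and $\lambda:=T'(u(x))=(v(x)/u(x))^{1-\vartheta}$. Therefore
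\[
v(x)-v(y)\ge T(u(x))-T(u(y))\ge\lambda\,(u(x)-u(y))\qquad\text{for all $y$.}
\]
For $y\notin\Omega$ the first term equals $v(x)$ and the last equals $v(x)(1-\delta v(x)^{-\vartheta})$. Applying $J$ and integrating, we get
\[
Lv(x)-\lambda^{p-1}Lu(x)\ge v(x)^{p-1}\big[1-(1-\delta v(x)^{-\vartheta})^{p-1}\big]\,\mu(\{z:x+z\notin\Omega\}).
\]
The square bracket is at least $\min\{1,p-1\}\,\delta v(x)^{-\vartheta}$. The measure is at least $c\,d(x)^{-\alpha}$, because the complement of $\Omega$ contains a half-space at distance $d(x)$ from $x$. Since $\lambda^{p-1}=(v(x)/u(x))^q$, the claim follows.
\end{proof}

\section{Proof of the main result}\label{sec4}
In the first three subsections we assume \eqref{range}, hence \eqref{mono} by Lemma \ref{lemrange}. We let $f$ be $q$-admissible, $u$ be a solution of \eqref{P}, and $h=u^{1/\gamma}$. Admissibility implies
\be\label{bcone}
b\big(\lambda x+(1-\lambda)x',\lambda t\big)\ge\lambda\,b(x,t)\qquad\text{for $x\in\Omega$, $x'\in\overline\Omega$, $t>0$, $\lambda\in(0,1]$.}
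\ee
Indeed, for $x'\in\Omega$ we use concavity between $(x,t)$ and $(x',t')$ and let $t'\to0$. The case $x'\in\partial\Omega$ follows by continuity. Taking $x'=x$ we see that $b(x,t)/t$ is non-increasing in $t$. In other words,
\be\label{fmono}
\tau\mapsto f(x,\tau)/\tau^q\quad\text{is non-increasing.}
\ee

\subsection{The concave envelope is a subsolution}\label{secenv}
Let $K$ be the convex hull of the compact set $\{(x,t):x\in\overline\Omega,\ 0\le t\le h(x)\}$. Define $h^*(x)=\max\{t:(x,t)\in K\}$ on $\overline\Omega$ and $h^*=0$ elsewhere. On $\overline\Omega$ this function is concave and upper semicontinuous. It vanishes on $\partial\Omega$, since a boundary point can be a proper convex combination of points of $\overline\Omega$ only if they all lie on $\partial\Omega$. Hence $h^*\in C(\R^N)$. We claim that
\be\label{sub}
\cN[h^*](x)\le b(x,h^*(x))\qquad\text{for all $x\in\Omega$.}
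\ee

Fix $x\in\Omega$, put $t=h^*(x)$, and let $\ell$ be an affine function with $\ell\ge h^*$ on $\overline\Omega$ and $\ell(x)=t$. Let $\xi=\nabla\ell$. We can write
\[
(x,t)=\sum_i\lambda_i(x_i,t_i),\qquad\lambda_i>0,\quad\sum_i\lambda_i=1,\quad x_i\in\overline\Omega,\quad0\le t_i\le h(x_i),
\]
with finitely many terms. Since $\sum_i\lambda_i\ell(x_i)=t$, we have $t_i=h(x_i)=h^*(x_i)=\ell(x_i)$ for all $i$. Let $I=\{i:t_i>0\}$. For $i\in I$ the point $x_i$ lies in $\Omega$, and $\ell^\gamma$ touches $u$ from above there. By $h\le h^*$, \eqref{ND} and Proposition \ref{pointwise},
\be\label{contact}
\cN[h^*](x_i)\le\cN[h](x_i)\le b(x_i,t_i),\qquad i\in I.
\ee

Let $H$ and $H_i$, $i\in I$, be the profiles of $h^*$ at $x$ and $x_i$. They are concave, they have slope $\xi$, and they are supported in a common ball $B_R$. Put $w_i=\lambda_it_i/t$, so that $\sum_Iw_i=1$. If $(z_i,y_i)\in K_{H_i}$ for $i\in I$, then $(x_i+t_iz_i,t_iy_i)\in K$. Combine these points and the points $(x_j,0)$, $j\notin I$, with the weights $\lambda_i$. We obtain
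\[
\Big(x+t\sum_Iw_iz_i,\ t\sum_Iw_iy_i\Big)\in K .
\]
This says that $\sum_Iw_iK_{H_i}\subseteq K_H$. Proposition \ref{key}, \eqref{ND} and \eqref{contact} now give
\be\label{chain}
\cN[h^*](x)\le\sum_I\lambda_i\,\cN[h^*](x_i)\le\sum_I\lambda_i\,b(x_i,t_i)\le b(x,t),
\ee
where the last step uses the concavity of $b$ and \eqref{bcone}. This proves \eqref{sub}. It also shows that $h^*$ has finite deficit at every point of $\Omega$.

\subsection{Concavity}\label{secconc}
Let $v=(h^*)^\gamma\ge u$, and suppose that $\delta=\max(v^\vartheta-u^\vartheta)>0$. The maximum is attained at some $x\in\Omega$. Near $x$ we have
\[
u\ge\big((h^*)^{\gamma\vartheta}-\delta\big)^{1/\vartheta},
\]
with equality at $x$. Since $u(x)>0$, Lemma \ref{lemdini} applies to the right-hand side. So $u$ has a lower contact at $x$, and $Lu(x)\ge f(x,u(x))$ by Proposition \ref{pointwise}. Together with \eqref{sub} and \eqref{fmono}, this yields
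\[
\frac{Lv(x)}{v(x)^q}\le\frac{f(x,v(x))}{v(x)^q}\le\frac{f(x,u(x))}{u(x)^q}\le\frac{Lu(x)}{u(x)^q},
\]
all terms being finite. This contradicts Lemma \ref{lemcomp}. Hence $h=h^*$ is concave in $\Omega$.

If $q<0$ and $f\ge0$, Section \ref{secenv} needs no change, and \eqref{fmono} shows that $f(x,\cdot)$ is non-increasing. The argument above then applies, using Lemma \ref{lemcomp} with exponent $0$ in place of $q$. This justifies the last claim of Remark \ref{remass}.

\subsection{Strict concavity}
By Corollary \ref{corpoint}, $\cN[h]=b(\cdot,h)$ everywhere in $\Omega$. Suppose that $h$ is affine on a segment $[x_1,x_2]\subset\Omega$. We may use \eqref{chain} at its midpoint, with $\lambda_1=\lambda_2=1/2$ and $t_i=h(x_i)$, and all the inequalities there are equalities. The equality case of Proposition \ref{key} gives
\[
(\Omega-x_1)/t_1=(\Omega-x_2)/t_2
\]
up to null sets. Comparing volumes we get $t_1=t_2$, and comparing barycentres we get $x_1=x_2$. Thus $h$ is strictly concave.

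\subsection{Necessity of the conditions on the exponents}
We now assume statement (1) of Theorem \ref{Mth} and prove \eqref{mono}. For $R>2$ let $\Omega=(0,R)\times(-R,R)^{N-1}$. Put $\phi(x)=\min\{x_1,1\}$ in $\Omega$ and $\phi=0$ outside, and consider
\[
f(x,\tau)=\tau^q\min\big\{1,\ \phi(x)\,\tau^{-1/\gamma}-1\big\}.
\]
The associated function \eqref{defb} is $\min\{t,\phi(x)-t\}$, so $nf$ is $q$-admissible for every $n\ge1$. Extend $f$ to $\tau\le0$ by its limit at $0^+$, and let $F(x,\tau)=\int_0^\tau f(x,\cdot)$. The function $F(x,\cdot)$ is non-decreasing on $(-\infty,0]$, strictly increasing on $[0,\phi(x)^\gamma]$ and strictly decreasing afterwards.

Since $|f|\le1+|\tau|^q$ and $q<p-1$, the functional
\[
\frac1p\,\cE(u,u)-n\int_\Omega F(x,u)\,dx
\]
has a minimiser $u_n\in W^{s,p}_0(\Omega)$. By truncation we may take $0\le u_n\le1$. Minimality gives $\liminf_n\int F(x,u_n)\ge\int F(x,v)$ for every $v\in C_c^\infty(\Omega)$, hence also for $v=\phi^\gamma$. So, along a subsequence, $u_n\to\phi^\gamma$ a.e. By the discussion at the end of Section \ref{secweak}, for large $n$ the function $u_n$ solves \eqref{P} with reaction $nf$.

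By assumption $h_n=u_n^{1/\gamma}$ is concave. Consequently $h_n\to\phi$ locally uniformly in $\Omega$, with locally uniform Lipschitz bounds. Let $\Omega'=(0,1)\times(-1,1)^{N-1}$ and $\eta\in C^\infty_c(\Omega')$. For large $n$ we have $h_n\ge\phi/2$ on the support of $\eta$. Testing the equation with $h_n^{1-\nu}\eta$ gives
\[
\int n\,(x_1-h_n)\,\eta\,dx=\cE(u_n,h_n^{1-\nu}\eta)\longrightarrow\cE(\phi^\gamma,\phi^{1-\nu}\eta)=\int\cN[\phi]\,\eta\,dx .
\]
The limit follows from dominated convergence. The last equality, and the continuity of $\cN[\phi]$ in $\Omega'$, follow from \eqref{near}, because $\phi^\gamma$ is smooth with non-zero gradient in $\Omega'$. The functions $n(x_1-h_n)$ are convex. Hence $\cN[\phi]$ is convex in $\Omega'$.

Let $R\to\infty$ and integrate out the last $N-1$ variables in the kernel. Then $\cN[\phi](x)$ converges in $\Omega'$ to a positive multiple of $x_1\Theta(1/x_1)$, where
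\[
\Theta(y)=-\int_0^\infty\big[\Phi(\min\{1+r,y\})+\Phi(1-r)\big]\,\frac{dr}{r^{1+\alpha}},\qquad y>1.
\]
Thus $t\mapsto t\,\Theta(1/t)$ is convex on $(0,1)$, which means that $\Theta$ is convex on $(1,\infty)$. Since
\[
\Theta'(y)=-\frac1\alpha\,\frac{\Phi'(y)}{(y-1)^\alpha},
\]
this is \eqref{mono}. By Lemma \ref{lemrange}, the proof of Theorem \ref{Mth} is complete.\qed

\section{Sharpness for power reactions}\label{sec5}
For $f=u^q$ we have $b=t$, so the strict concavity in Theorem \ref{Pth} follows from Theorem \ref{Mth}. We prove the remaining assertions by contradiction, using estimates which hold for power concave solutions. Condition \eqref{range} is not assumed here.

\subsection{Estimates for power concave solutions}
For $u\ge0$ let
\[
\Tail(x,r)=\int_{|z|>r}u(x+z)^{p-1}\,d\mu(z).
\]

\begin{lemma}\label{lemest}
Let $N\ge1$, and let $u$ and $g\ge0$ be as in Corollary \ref{corpoint}. Let $x\in\Omega$, $d=d(x)$, and let $\xi$ be a supergradient of $h=u^{1/\gamma}$ at $x$. There are constants $C,C_0$, depending only on $N,s,p,\gamma$, such that
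\be\label{est1}
\inf_{B_{d/2}(x)}g+\Tail(x,d)\le C\,u(x)^{p-1}d^{-\alpha}
\ee
and, whenever $r\ge C_0d$ and $|\xi|r\le h(x)$,
\be\label{est2}
u(x)^{p-1}d^{-\alpha}\le C\,\big(g(x)+\Tail(x,r)\big).
\ee
\end{lemma}

\begin{proof}
By concavity, on $B=B_{3d/4}(x)$ the function $u$ is comparable with $u(x)$ and has Lipschitz constant at most $Cu(x)/d$. Test the equation with $\eta(y)=(1-2|y-x|/d)_+$. The pairs of points in $B$ contribute at most $Cu(x)^{p-1}d^{N-\alpha}$. For the other pairs we use $J(a-a')\le2a^{p-1}-(a'/2)^{p-1}$ for $a,a'\ge0$, and find the upper bound $Cu(x)^{p-1}d^{N-\alpha}-c\,d^N\Tail(x,d)$. This gives \eqref{est1}.

For \eqref{est2} let $r\ge4d$ and $\xi'=\xi/h(x)$. Corollary \ref{corpoint} and the supporting plane at $x$ give
\[
\frac{g(x)+\Tail(x,r)}{u(x)^{p-1}}\ge-\,{\rm p.v.}\!\int_{B_r}\Phi(1+\xi'\cdot z)\,d\mu+\int_{B_{2d}\setminus(\Omega-x)}\big[\Phi(1+\xi'\cdot z)-\Phi(0)\big]\,d\mu .
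\]
The first term on the right is at least $-Cr^{-\alpha}$, by \eqref{Phisym}. The second is at least $c\,d^{-\alpha}$, because $1+\xi'\cdot z\ge1/2$ on $B_{2d}$. It suffices to take $C_0$ large.
\end{proof}

Suppose now that $u$ solves \eqref{P} with $f=u^q$ and that $h=u^{1/\gamma}$ is concave. Then
\be\label{twosided}
c\,d(x)\le h(x)\le C\max_\Omega d .
\ee
The lower bound follows from \eqref{est1}. The upper bound follows from the pointwise equation at a maximum point, where $u^q=Lu\ge c\,u^{p-1}d^{-\alpha}$. Moreover, Corollary \ref{corpoint} and Lemma \ref{lemcomp} show that there is at most one such solution. Hence $u$ has all the symmetries of $\Omega$.

\subsection{Thin cones and optimality of the exponent}
Narrow cones were used as counterexamples to concavity in \cite{Kul}, and the influence of the tail in a thin domain is the mechanism behind the counterexample in \cite{DFGP}. Let
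\[
\Omega_\eps=\{(x_1,x')\in\R\times\R^{N-1}:0<x_1<2,\ |x'|<\eps x_1\}.
\]
Suppose that, for a sequence $\eps\to0$, there is a solution $u=u_\eps$ in $\Omega_\eps$ for which $h=u^{1/\gamma}$ is concave. For $0<a\le1$ put
\[
m=m(a)=\frac{h(ae_1)}{\eps a}.
\]
In what follows, constants do not depend on $\eps$ and $a$. By \eqref{twosided}, $m\ge c$ and $h\le C\eps$. By rotational symmetry and concavity,
\be\label{hup}
h(y)\le h(y_1e_1)\le2m\eps\max\{a,y_1\}\qquad\text{for $y\in\Omega_\eps$,}
\ee
and at $ae_1$ there is a supergradient $\xi$, parallel to $e_1$, with $|\xi|a\le h(ae_1)$.

We apply \eqref{est2} at $ae_1$ with $r=a$, noting that $d(ae_1)$ is comparable with $\eps a$. By \eqref{hup}, the region $a<|z|<4a$ contributes at most $Cu(ae_1)^{p-1}a^{-\alpha}$ to the tail, and for small $\eps$ this is absorbed on the left. Dividing by $(\eps a)^\nu$ we obtain
\be\label{mbound}
m^{\alpha+\nu}\le C\,\big(m^\nu+\tau_\eps(a)\big),\qquad\tau_\eps(a):=(\eps a)^{-\nu}\Tail(ae_1,4a).
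\ee

For fixed $a$, the bound $h\le C\eps$ gives $\tau_\eps(a)\le C\eps^\alpha a^{-\alpha-\nu}\to0$. Hence $\limsup_{\eps\to0}m(a)\le C$. Suppose that $u^{1/\gamma'}$ is concave in all the cones, for some $0<\gamma'<\gamma$. Then $h$ is concave too, and $h(ae_1)\ge a^{\gamma'/\gamma}h(e_1)$. It follows that $m(a)\ge c\,a^{\gamma'/\gamma-1}$, which is impossible for small $a$. This completes the proof of part (1) of Theorem \ref{Pth}.

\subsection{The threshold for $q$}
We keep the setting of the previous subsection, with $q>0$, and we show that $\nu\le1$. This proves part (2).

\smallskip
\noindent{\em Step 1: the size of the tail.}
Define $a_\eps\to0$ by $a_\eps^\nu=\eps^{\alpha+N-1}$, and let $a_\eps\le a\le1/10$. If $y\in\Omega_\eps$ and $|y-ae_1|>4a$, then $y_1\ge2a$ and $h(y)\le C\eps\min\{my_1,1\}$. Integrating first over the cross-sections,
\[
\Tail(ae_1,4a)\le C\eps^{\alpha+\nu+N-1}\int_0^\infty\min\{mr,1\}^{\alpha+\nu}\frac{dr}{r^{1+\alpha}}=C\,m^\alpha\eps^{\alpha+\nu+N-1}.
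\]
So $\tau_\eps(a)\le Cm^\alpha(a_\eps/a)^\nu$, and \eqref{mbound} gives $m\le C$. On the other hand $h\ge c\,\eps$ on $\{1<y_1<3/2,\ |y'|<\eps/2\}$, by \eqref{twosided}, so the tail is at least $c\,\eps^{\alpha+\nu+N-1}$. Altogether
\be\label{tau}
m(a)\le C,\qquad c\,(a_\eps/a)^\nu\le\tau_\eps(a)\le C\,(a_\eps/a)^\nu .
\ee

\smallskip
\noindent{\em Step 2: the limit problem.}
Let $B$ be the unit ball of $\R^{N-1}$. For an integer $t\ge1$ take $a=ta_\eps$ and
\[
v_\eps(X)=(\eps a)^{-\gamma}\,u(ae_1+\eps aX).
\]
This function solves $Lv_\eps=v_\eps^q$ in a cone which converges to the cylinder $\R\times B$. By \eqref{hup} and \eqref{tau}, $v_\eps\le C$ on $\{|X|\le4/\eps\}$. Also, $\tau_\eps(a)$ is the integral of $v_\eps^{p-1}\,d\mu$ over $\{|X|>4/\eps\}$.

We pass to a subsequence, the same for all $t$, such that $\tau_\eps(ta_\eps)\to\tau_t$ and the concave functions $v_\eps^{1/\gamma}$ converge locally uniformly in the cylinder. The limit is concave and non-negative, hence independent of $X_1$. We denote it by $V_t(X')$, and we set $U_t=V_t^\gamma$ in $B$ and $U_t=0$ outside. The function $V_t$ is radial. By \eqref{twosided} and \eqref{tau},
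\be\label{Vbounds}
c\,(1-|y|)\le V_t(y)\le C,\qquad c\,t^{-\nu}\le\tau_t\le C\,t^{-\nu},
\ee
with constants independent of $t$.

Let $\eta\in C_c^\infty(\R\times B)$. In $\cE(v_\eps,\eta)$, the contribution of the pairs of points in $\{|X|\le4/\eps\}$ tends to $\cE(U_t(X'),\eta)$. This follows from dominated convergence, as the $v_\eps$ are locally equi-Lipschitz. The remaining contribution tends to $-\tau_t\int\eta$. Indeed, $\mu(\{|X|>4/\eps\})\to0$ and, for every $\delta>0$,
\[
|J(A-A')+(A')^{p-1}|\le\delta\,(A')^{p-1}+C_\delta A^{p-1},\qquad A,A'\ge0 .
\]
Integrating out the first variable, we conclude that
\be\label{limiteq}
c_0\,L'U_t=U_t^q+\tau_t\qquad\text{weakly in $B$,}
\ee
where $L'$ is the operator $(-\Delta_p)^s$ in $\R^{N-1}$ and $c_0=\int_\R(1+r^2)^{-(N+\alpha)/2}dr$. By Corollary \ref{corpoint}, the equation also holds pointwise.

We need two facts about $U_t$ near $\partial B$. Write $d=1-|y|$. First, $U_t$ is continuous in $\R^{N-1}$. Suppose instead that $V_t(y)\to l>0$ as $d\to0$. A radial supergradient satisfies $|\xi|d\le V_t(y)-l\to0$. For any fixed $M\ge C_0$ and small $d$ we may therefore use \eqref{est2} with $r=Md$, which gives $l^{\gamma(p-1)}\le C(d^\alpha+M^{-\alpha})$. This is false for $M$ large and $d$ small. Secondly,
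\be\label{hopf}
U_t(y)^{p-1}d^{-\alpha}\ge c\qquad\text{in $B$, uniformly in $t$.}
\ee
For $d\ge1/4$ this is contained in \eqref{Vbounds}. For $d<1/4$ it follows from \eqref{est1}, because the tail of $U_t$ is bounded below by \eqref{Vbounds}.

\smallskip
\noindent{\em Step 3: conclusion.}
For $y\in B$ we have
\[
V_t(y)=\lim_{\eps\to0}\frac{h\big(ta_\eps(1,\eps y)\big)}{\eps\,ta_\eps}.
\]
The numerator is concave in $t$ and vanishes at $t=0$. Hence $V_t(y)$ is a concave, non-decreasing function of $1/t$. By \eqref{Vbounds} there is $t_1>1$ with $\tau_{t_1}\ne\tau_1$, and by \eqref{limiteq} there is then $y_0\in B$ with $V_1(y_0)>V_{t_1}(y_0)$. Concavity in $1/t$ gives
\[
V_t(y_0)-V_{2t}(y_0)\ge\frac{V_1(y_0)-V_{t_1}(y_0)}{2t}\qquad\text{for $t\ge t_1$.}
\]
In view of \eqref{Vbounds}, it follows that $\delta_t:=\max(U_t^\vartheta-U_{2t}^\vartheta)\ge c/t$. At a point where this maximum is attained, Lemma \ref{lemcomp} and \eqref{limiteq} yield
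\[
\frac{\tau_t}{U_t^q}\ge\frac{\tau_t}{U_t^q}-\frac{\tau_{2t}}{U_{2t}^q}\ge c\,\delta_t\,U_t^{p-1-q-\vartheta}d^{-\alpha}.
\]
By \eqref{hopf} and $U_t\le C$ we get $\tau_t\ge c\,\delta_t$. Thus $t^{-\nu}\ge c/t$ for all large $t$, so $\nu\le1$.

\subsection{The torsion function for large $p$}
It remains to prove part (3). Let $q=0$, and let $p$ be so large that $\gamma=sp/(p-1)\le(1+s)/2$. Suppose that $u^{1/\gamma}$ is concave in all the boxes $(0,2)\times(-R,R)^{N-1}$. By \eqref{twosided} we can let $R\to\infty$ as in Step 2 above, now with uniformly bounded functions. After multiplication by a constant we obtain a function of one variable, still denoted by $u=h^\gamma$, which vanishes outside $(0,2)$ and solves $Lu=1$ at every point of $(0,2)$. The function $h$ is positive, concave and symmetric about $1$. From now on constants depend only on $s$.

For $x\in(0,1]$ put $M(x)=(h(x)/x)^\alpha=u(x)^{p-1}x^{-\alpha}$. The equation reads $I_+(x)=1+I_-(x)$, where
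\[
I_+(x)=\int_{\R\setminus(x,2-x)}\frac{(u(x)-u(y))^{p-1}}{|x-y|^{1+\alpha}}\,dy,\qquad I_-(x)=\int_x^{2-x}\frac{(u(y)-u(x))^{p-1}}{(y-x)^{1+\alpha}}\,dy .
\]
In $I_+$, the half-line $y<0$ contributes $M(x)/\alpha$. The interval $(0,x)$ contributes at most $M(x)/(p-1-\alpha)$, because there $u(y)\ge(y/x)^\gamma u(x)\ge(y/x)u(x)$. By symmetry, $(2-x,\infty)$ contributes no more than $(-\infty,x)$. Hence
\be\label{Mp}
c\,p\,(1+I_-(x))\le M(x)\le C\,p\,(1+I_-(x)).
\ee
In particular $cp\le M(1)\le Cp$. Define $x_1<x_2$ by
\[
x_1^\gamma=\frac{\log p}{8p},\qquad x_2^\gamma=\frac{8\log p}{p},
\]
so that $x_2\le Cx_1$.

We first estimate $I_-(x_2)$. The function $\psi(t)=(t^\gamma-1)/(t-1)^\gamma$ is increasing on $(1,\infty)$, and $\psi(t)\le\min\{1,(t-1)^{1-\gamma}\}$. For small $x$ we also have $\psi(2/x)\le(1-x^\gamma/2)(1+x)\le1-x^\gamma/4$. Using $u(tx)\le t^\gamma u(x)$ for $t\ge1$, we find
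\[
\frac{I_-(x_2)}{M(x_2)}\le\int_1^{2/x_2}\frac{\psi(t)^{p-1}}{t-1}\,dt\le\Big(1-\frac{x_2^\gamma}4\Big)^{p-2}\Big(\frac1{1-\gamma}+\log\frac2{x_2}\Big)\le C\,\frac{\log p}{p^2}.
\]
For large $p$, \eqref{Mp} then gives $M(x_2)\le Cp\le CM(1)$. Taking $\alpha$-th roots,
\[
h(x_2)-x_2h(1)\le\frac Cp\,x_2\,h(1).
\]
The function $h(x)-xh(1)$ is concave and non-negative on $(0,1]$ and vanishes at $1$. Its value at $x_1$ is therefore at most twice its value at $x_2$. Since $x_2\le Cx_1$, we obtain
\[
h(x_1)\le(1+C/p)\,x_1\,h(1).
\]
This has two consequences. First, $M(x_1)\le Cp$, so $I_-(x_1)\le C$ by \eqref{Mp}. Secondly, $u(x_1)\le2x_1^\gamma u(1)$, so that for $1/2\le y\le1$
\[
u(y)-u(x_1)\ge y^\gamma u(1)\,(1-4x_1^\gamma).
\]
Recalling that $\gamma(p-1)=\alpha$, we get
\[
I_-(x_1)\ge M(1)\Big(1-\frac{\log p}{2p}\Big)^{p-1}\int_{1/2}^1\frac{dy}y\ge c\,\sqrt p .
\]
The two bounds for $I_-(x_1)$ are incompatible when $p$ is large. The proof of Theorem \ref{Pth} is complete.\qed

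\end{document}
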